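\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\Dir}{\mathcal D}
\newcommand{\si}{\sigma}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}

\title{The rate of rarefaction\\ of nearly maximal real curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{\textbf{Abstract}}
Let $L$ be a positive real line bundle on a real projective surface. Consider the real sections of $L^d$ whose curves miss the Harnack--Klein bound by at most $ad$ components. For $1\le a=o(d)$, we bound their Gaussian measure from above by $\exp(-cd^3(1+\frac{\log d}{a}))$. If the surface has real points and $a\ge c'\log d$, we bound it from below by $\exp(-c'd^3(1+\frac{\log^2d}{a}))$. The decay thus has speed exactly $d^3$ for $a\ge\log^2d$, and is strictly faster for $a=o(\log d)$.

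\section*{Introduction}

Let $(X,c_X)$ be a smooth connected real projective surface. Let $L$ be a real holomorphic line bundle on $X$, with a real Hermitian metric $h$ of positive curvature $\omega$. The $L^2$ product makes the space $\R H^0(X,L^d)$ of real sections Euclidean. We write $N$ for its dimension and $\mu$ for the Gaussian measure of density $\pi^{-N/2}e^{-\|\si\|^2}$.

Off the discriminant $\R\Delta_d$, a real section $\si$ vanishes on a smooth connected curve $C_\si$ of genus $g=\frac12(L\cdot L)d^2+O(d)$. By the Harnack--Klein inequality, $\R C_\si$ has at most $g+1$ components. For $a>0$, set
$$\M_d^a=\{\si\in\R H^0(X,L^d)\setminus\R\Delta_d\ |\ b_0(\R C_\si)\ge g+1-ad\}.$$

\subsection{Upper estimates}

Gayet and Welschinger \cite{GW} proved that $\mu(\M_d^a)\le Cd^6e^{-cd/a}$ for $a\ge1$. Exponential rarefaction was later established in all dimensions. See \cite{DL,BKL} for projective spaces, and Ancona \cite{An} for general manifolds with analytic metric. Sub-Gaussian measures are treated in \cite{BK}. The exponents in these works grow at most linearly in $d$. Our main result is the following.

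\begin{theo}\label{upper}
For every $\gamma>0$ there is $c>0$ such that, for all large $d$ and all $a$ with $2/d\le a\le(\frac12L\cdot L-\gamma)d$,
$$\mu(\M_d^a)\le\exp\Big(-cd^3\Big(1+\frac{\log^2(ad)}{a\log d}\Big)\Big).$$
In particular, if moreover $a\ge1$, then $\mu(\M_d^a)\le\exp\big(-cd^3(1+\frac{\log d}{a})\big)$.
\end{theo}

For small $\gamma$, this covers all $a$ for which the bound of \cite{GW} is nontrivial. The speed $d^3$ is that of overcrowding for complex random curves \cite{SZZ}. The main point of the theorem is the second term, which is specific to nearly maximal curves. It gives $e^{-cd^3\log d}$ for bounded $a$. It gives $e^{-cd^{4-s}\log d}$ for curves missing at most $d^s$ components, where $0<s\le1$.

\subsection{Lower estimates}

\begin{theo}\label{lower}
Assume that $\R X\ne\emptyset$. There is $c'>0$ with the following properties.
\begin{enumerate}
\item For all large $d$ and all $a\ge c'\log d$,
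$$\mu(\M_d^a)\ge\exp\Big(-c'd^3\Big(1+\frac{\log^2d}{a}\Big)\Big).$$
\item For every integer $b\ge1$, we have $\mu(\M_d^{c'b})\ge\exp(-c'b\,d^{3+2/b})$ for infinitely many $d$.
\end{enumerate}
\end{theo}

By the second part, no estimate $\exp(-d^{3+\epsilon})$ can hold for all bounded $a$. The two theorems together show a change of regime at a polylogarithmic value of $a$.

\begin{coro}
Assume that $\R X\neq\emptyset$ and $1\le a(d)\le(\frac12L\cdot L-\gamma)d$. Then $-d^{-3}\log\mu(\M_d^{a(d)})$ tends to infinity if $a(d)=o(\log d)$. If $a(d)\ge\log^2d$, it stays between two positive constants for large $d$.
\end{coro}

This applies in particular to Kostlan plane curves. We do not determine the exact order for $a=o(\log^2d)$, see \S\ref{final}.

\subsection{Strategy of the proofs}

We attach to $\si$ an energy $\E(\si)$, whose main term is the Dirichlet integral of $\log|\nabla\si|$ on $C_\si$. This energy has exponential tails. The proof combines the area formula with the convexity of the Monge--Amp\`ere energy along Bergman geodesics, as used by Donaldson \cite{Do}.

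We then show that nearly maximal curves have large energy. The quotient $C_\si/c_X$ has small genus, so it carries a conformal metric of area $O(ad)$ in which most points are at distance at least $\frac14\log(ad)$ from each other. On the other hand, a pencil provides a flow which brings pairs of points of $C_\si$ together at its ramification points, and $\E(\si)$ controls the congestion of this flow. Comparing flows with conformal metrics is an idea of Biswal, Lee and Rao for graphs \cite{BLR}. A similar factor $\log^2(\text{genus})/\text{genus}$ governs crossing numbers on surfaces \cite{HMP}.

Theorem \ref{lower} comes from repeatedly perturbing multiple curves, in the spirit of Wiman's doubling \cite{Wi} and Viro's patchworking \cite{Vi}, with control on the size of each perturbation.

\subsection{Description of the paper}

Section 1 contains the large deviation estimate, Section 2 the lower bounds on the energy, and Section 3 the construction. The theorems are deduced in Section 4, and Section 5 discusses what remains open.

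Throughout, $d$ is large. Unless otherwise stated, the constants implied by $O$, $\lesssim$ and $\asymp$ depend only on $(X,L,h)$. We set $dd^c=\frac i\pi\partial\bar\partial$ and normalize $\omega$ to represent $c_1(L)$. On a compact Riemann surface we write $\Dir(f,f')=\int df\wedge d^cf'$ and $\Dir(f)=\Dir(f,f)=\frac1{2\pi}\int|\nabla f|^2$.

\section{Large deviation estimates for the energy}

\subsection{The energy of a section}

Let $B=\sum_i h^d(s_i,s_i)$, where $(s_i)$ is an orthonormal basis of $H^0(X,L^d)$. We use on $L^d$ the metric $h^d/B$, with norm $|\cdot|$ and curvature $\omega_d$. Thus $\sum|s_i|^2=1$, and $\omega_d$ is the pullback of the Fubini--Study form by the Kodaira embedding. By \cite{Ti,Ze}, $B\asymp N\asymp d^2$ and $\omega_d\asymp d\,\omega$. In particular, a unit section $s$ satisfies $|s|\le1$ and $|\nabla s|\lesssim\sqrt d$.

Fix $k$ such that $L^k$ is very ample and $TX\otimes L^k$ is globally generated. Fix a basis $(\xi^\iota)$ of $H^0(X,TX\otimes L^k)$. Along $C=C_\si$, each $\nabla\si(\xi^\iota)$ is a holomorphic section of $L^{d+k}$. For $\|\si\|=1$, put
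$$u=\log|\si|\le0\ \text{ on }X,\qquad V=\tfrac12\log\sum_\iota|\nabla\si(\xi^\iota)|^2=\log|\nabla\si|+O(1)\ \text{ on }C,$$
$$\E(\si)=\Dir(V)+d\int_C|V|\,\omega+d^2\int_X|u|\,\omega^2 .$$
In general, set $\E(\si)=\E(\si/\|\si\|)$.

\begin{prop}\label{tail}
There is $c>0$ such that $\mu\{\E\ge S\}\le e^{-cS}$ for all $S\ge c^{-1}d^2\log d$.
\end{prop}

\subsection{An estimate from integral geometry}

Let $\xi\in H^0(X,TX\otimes L^k)$ and $t\in H^0(X,L^k)$ be independent standard complex Gaussian vectors, the basis $(\xi^\iota)$ being orthonormal. By the Poincar\'e--Lelong formula, the expected zero divisor of $\nabla\si(\xi)$ on $C$ is
$$\kappa=\omega_d+k\omega+dd^cV,$$
a positive measure of mass $\asymp d^2$. Let $\nu$ be the expected zero divisor of $t\,\nabla\si(\xi)$ on $C$. Then $\nu\ge\kappa$ and $\nu\gtrsim\omega$.

Let $e_p\in H^0(X,L^d)^*$ denote evaluation at $p$ in a unit frame. Put $Y_0=1$ and, for $1\le M\le N$,
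$$Y_M(\si)=\int_{C^M}\frac{\|e_{p_1}\wedge\dots\wedge e_{p_M}\|}{|\nabla\si(p_1)|\cdots|\nabla\si(p_M)|}\,d\nu(p_1)\cdots d\nu(p_M).$$

\begin{lemma}\label{crofton}
The mean of $Y=\max_MY_M$ on the unit sphere of $\R H^0(X,L^d)$ is at most $d^{O(d^2)}$.
\end{lemma}

\begin{proof}
The function $Y_M$ is homogeneous of degree $-M$, and the unit ball has volume at least $d^{-O(d^2)}$. So it suffices to bound the Lebesgue integral of $Y_M$ on this ball. Almost surely the zeros of $t\,\nabla\si(\xi)$ on $C_\si$ are simple. By Fubini's theorem, we may fix $(t_j,\xi_j)_{j\le M}$ and replace the integral in $p_j$ by a sum over the simple zeros of $t_j\nabla\si(\xi_j)$ on $C_\si$.

Cover $X$ by finitely many compact sets, each lying in an affine open subset on which $L$ is trivial, and embed these affine sets as closed subvarieties of some $\C^n$. Sections of $L^d$ are given there by polynomials of degree $O(d)$. At the cost of a factor $e^{O(N)}$, we prescribe the compact set containing each $p_j$.

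Locally, $p_j$ is a smooth function of $\si$. Differentiating $\si(p_j)=0$ in a real direction $s$ gives $s(p_j)=-\nabla\si(\dot p_j)$. Hence $e_{p_j}/|\nabla\si(p_j)|$ is a linear combination, with bounded complex coefficients, of the differentials of the $2n$ real coordinates of $p_j$.

Expand the wedge product in real orthonormal coordinates $(\si_i)$. The integrand is then at most $e^{O(N)}$ times a sum of $e^{O(N)}$ absolute Jacobians of maps
$$\si\mapsto\big(z_1(p_1),\dots,z_M(p_M),(\si_i)_{i\in I}\big)\in\R^N,$$
where each $z_j$ is a real coordinate and $\#I=N-M$. These maps take values in a cube of bounded side. A preimage $(\si,p_1,\dots,p_M)$ with nonzero Jacobian is an isolated solution of a system of real polynomial equations of degree $O(d)$ in $O(d^2)$ unknowns.

A real algebraic set defined in $\R^m$ by equations of degree at most $e$ has at most $e(2e-1)^{m-1}$ components \cite{Mi}. So each value has at most $d^{O(d^2)}$ such preimages, and the area formula gives the result.
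\end{proof}

\begin{lemma}\label{basis}
There are an orthonormal basis $(s_i)$ of $H^0(X,L^d)$ and numbers $\lambda_i\ge0$ such that
$$\sum_i\lambda_i\le\log Y(\si),\qquad \mathbf n(s_i):=\int_C\frac{|s_i|}{|\nabla\si|}\,d\nu\le e^{\lambda_i}.$$
\end{lemma}

\begin{proof}
Let $n_i$ be the minimum, over complex subspaces of codimension $i-1$, of the maximum of $\mathbf n$ on their unit sphere. This sequence is nonincreasing. Given $p_1,\dots,p_{M-1}$, some unit section $s$ vanishing at these points has $\mathbf n(s)\ge n_M$. For every $p_M$,
$$\|e_{p_1}\wedge\dots\wedge e_{p_M}\|\ge\|e_{p_1}\wedge\dots\wedge e_{p_{M-1}}\|\,|s(p_M)|.$$
Hence $Y_M\ge n_MY_{M-1}$, and $Y_M\ge n_1\cdots n_M$. Take $\lambda_i=\log^+n_i$. For $i=N,\dots,1$ in turn, choose $s_i$ in a subspace realizing $n_i$ and orthogonal to $s_{i+1},\dots,s_N$.
\end{proof}

\subsection{Proof of Proposition \ref{tail}}

Let $\|\si\|=1$, take $s_i,\lambda_i$ from Lemma \ref{basis}, and put $\Lambda=\sum\lambda_i+d^2\log d$. By Lemma \ref{crofton} and Markov's inequality, it suffices to prove that $\E(\si)\lesssim\Lambda$.

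Set $w_x=\frac12\log\sum e^{-2x\lambda_i}|s_i|^2$ and $\Omega_x=\omega_d+dd^cw_x\ge0$. The function
$$F(x)=\frac13\int_Xw_x\,(\Omega_x^2+\Omega_x\wedge\omega_d+\omega_d^2)$$
has derivative $\int_X\dot w_x\Omega_x^2$. It is convex, because $dd^cF(\operatorname{Re}z)$ is one third of the fibre integral of $(\omega_d+dd^cw_{\operatorname{Re}z})^3\ge0$ on $X\times\C$. Since $F(0)=0$, we get $F(1)\ge F'(0)=-\sum\lambda_i\int|s_i|^2\omega_d^2$. Writing $w=w_1\le0$ and $\Omega=\Omega_1$, this gives
\begin{equation}\label{w}
\int_X|w|\,(\Omega^2+\Omega\wedge\omega_d+\omega_d^2)\lesssim\Lambda .
\end{equation}

The current $\bar\partial(s_i/\si)$ is carried by $C$, and its mass is $\lesssim\int_C|s_i||\nabla\si|^{-1}\omega\lesssim e^{\lambda_i}$. The gradient of the Green function of $X$ is uniformly integrable. Hence $\|s_i/\si-m_i\|_{L^1(X)}\lesssim e^{\lambda_i}$, where $m_i$ is the mean of $s_i/\si$. Multiplying by $|\si|\le1$ and using $\int|\si|\omega^2\gtrsim d^{-2}$, we get $|m_i|\lesssim d^2e^{\lambda_i}$. Therefore
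$$\int_Xe^{w-u}\omega_d^2\le\sum_ie^{-\lambda_i}\int_X|s_i/\si|\,\omega_d^2\le d^{O(1)}.$$
The matrix $\operatorname{diag}(e^{-\lambda_i})$ is a contraction, so $\Omega\le e^{-2w}\omega_d$. Thus also $\int e^{5w-u}\Omega^2\le d^{O(1)}$. Jensen's inequality for these two integrals, together with \eqref{w}, yields
\begin{equation}\label{u}
\int_X|u|\,(\omega_d^2+\Omega^2)\lesssim\Lambda .
\end{equation}

We now restrict to $C$. Since $[C]=\omega_d+dd^cu$, integration by parts gives
\begin{align*}
\Dir(w_{|C})+2\int_C|w|\,\omega_d&=\int_C|w|(\Omega+\omega_d)\\
&=\int_X|w|(\Omega+\omega_d)\wedge\omega_d+\int_X|u|(\Omega^2-\omega_d^2)\lesssim\Lambda .
\end{align*}
For a function $f$ on $C$, let $J(f)=\Dir(f)-2\int_Cf(\omega_d+k\omega)$. We have just seen that $J(w)\lesssim\Lambda$. Moreover
$$J(w)-J(V)=\Dir(w-V)-2\int_C(w-V)\,\kappa .$$
By Lemma \ref{basis}, $\int_Ce^{w-V}\kappa\lesssim N$. So $\int_C(w-V)\kappa\le O(d^2)$ by Jensen's inequality, and $J(V)\le O(\Lambda)$. As $V\le O(\log d)$, this bounds the first two terms of $\E(\si)$. The third is bounded by \eqref{u}. \qed

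\section{The energy of curves with many components}

In this section, $\si\in\R H^0(X,L^d)\setminus\R\Delta_d$ has norm one and $C=C_\si$. We prove two deterministic estimates.

\begin{prop}\label{cubic}
If $b_0(\R C)\ge\gamma d^2$, then $\E(\si)\ge c_\gamma d^3$ for large $d$, where $c_\gamma>0$.
\end{prop}

\begin{prop}\label{main}
There is a constant $A_0$ such that, if $A_0\le A\le d\log d$ and $b_0(\R C)\ge g+1-A$, then
$$E:=\E(\si)+d^3\gtrsim\frac{d^4\log^2A}{A\log d}.$$
\end{prop}

For a unit vector $(t_0,t_1)\in H^0(X,L^k)^2$, we use the notation
$$\alpha=t_0\nabla t_1-t_1\nabla t_0,\quad r=|\alpha|,\quad\beta=|\alpha_{|TC}|,\quad\tau=(|t_0|^2+|t_1|^2)^{1/2}.$$
Here $\alpha$ is a holomorphic $1$-form with values in $L^{2k}$, and $\beta\le r\lesssim\tau\lesssim1$.

\subsection{Proof of Proposition \ref{cubic}}

For each unit tangent vector $v$ of $X$, $\alpha(v)$ is a nonzero quadratic polynomial in $(t_0,t_1)$. By compactness, the mean of $|\log|\alpha(v)||$ over real unit pairs is bounded uniformly in $v$. So we can choose a real pair with $\int_C|\log\beta|\,\omega\lesssim d$.

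The section $\nabla\si\wedge\alpha$ of $K_X\otimes L^{d+2k}$ over $C$ has norm $\asymp e^V\beta$. On each component of $\R C$ where $t_0$ has no zero, it vanishes at a maximum of $t_1/t_0$. It thus has at least $\gamma d^2-O(d)$ real zeros.

Let $\chi\ge0$ be a smooth function on $X$ equal to $1$ on $\R X$. The Poincar\'e--Lelong formula, first on $C$ and then on $X$, gives
\begin{align*}
\gamma d^2&\lesssim d\int_C\chi\,\omega+\|\chi\|_{C^2}\Big(\int_C|V|\,\omega+d\Big)\\
&\lesssim d^2\int_X\chi\,\omega^2+\|\chi\|_{C^2}\big(\E(\si)/d+d\big).
\end{align*}
To conclude, fix $\chi$ with $\int\chi\,\omega^2$ small compared with $\gamma$. \qed

\subsection{A conformal metric}

The next lemma is the only place where the real structure enters the proof of Proposition \ref{main}.

\begin{lemma}\label{metric}
Let $A\ge7$ and $b_0(\R C)\ge g+1-A$. Let $\lambda$ be a probability measure on $C$ with continuous density. Then $C$ has a continuous conformal metric $\varrho$ of area $O(A)$ whose balls of radius $R=\frac14\log A$ have $\lambda$-measure $O(A^{-1/2})$.
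\end{lemma}

\begin{proof}
Glue a disc to each boundary circle of $C/c_X$. We get a closed connected surface $\Sigma$ with $\chi(\Sigma)=1-g+b_0(\R C)\in[2-A,2]$. Extend the metric induced by $\omega$ to a smooth metric $g_0$ on $\Sigma$, of curvature $K_0$. The image of $\lambda$ is dominated by a smooth positive density $\lambda'$ of mass $2$. Consider the equation
$$\Delta\varphi=e^{2\varphi}+K_0-A\lambda' .$$
The mean $m$ of $K_0-A\lambda'$ is negative. If $\Delta\varphi_0=K_0-A\lambda'-m$, the equation for $f=\varphi-\varphi_0$ reads $\Delta f=e^{2\varphi_0}e^{2f}+m$. Very negative constants are subsolutions and large constants are supersolutions, so there is a smooth solution.

The curvature $K$ of $e^{2\varphi}g_0$ satisfies $(K+1)\,d\mathrm{Area}=A\lambda'$. Hence $K\ge-1$, and the total area is $2A-2\pi\chi(\Sigma)=O(A)$.

On a complete surface with $K\ge-1$, the integral of $K$ over a unit ball is bounded above by a universal constant (see \cite{Pe}, which covers all dimensions). So is the area of the ball. Unit balls thus have $\lambda'$-measure $O(1/A)$. By the Bishop--Gromov inequality, a ball of radius $R$ is covered by $O(e^{2R})=O(\sqrt A)$ unit balls. The pullback $\varrho$ of $e^{2\varphi}g_0$ to $C$ has the required properties, since $C\to\Sigma$ does not increase distances.
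\end{proof}

\subsection{Pairs of points in a pencil}\label{pairs}

We now choose a complex pencil. Since $L^k$ is very ample, the $1$-jets at a point of Gaussian sections $t_0,t_1$ are uniformly nondegenerate. Their density is thus dominated by a multiple of an isotropic Gaussian density. For the latter, $\alpha$ is $\tau$ times an independent Gaussian vector of $\C^2$, and $\tau$ is itself the norm of such a vector. Hence $r^{-3}$ and $\beta^{-3/2}$ have uniformly bounded expectations. By homogeneity, the same holds on the unit sphere. By Markov's inequality we can fix a unit pair with
\begin{equation}\label{pencil}
\int_C(r^{-3}+\beta^{-3/2})\,\omega\lesssim d,\qquad\int_C|V|\,r^{-2}\omega\lesssim E/d .
\end{equation}

The function $r$ is uniformly Lipschitz, and a small ball of radius $s$ centred on $C$ meets $C$ in area $\gtrsim s^2$. So \eqref{pencil} forces $r\gtrsim1/d$ on $C$. In particular $\pi=[t_0:t_1]:C\to\C P^1$ has degree $D=kd\,L\cdot L$. Put
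$$\theta=\pi^*\omega_{FS}\asymp\beta^2\tau^{-4}\omega\lesssim r^{-2}\omega,\qquad U=-V-D\log r+c_1d,$$
where $\omega_{FS}$ has mass one. The constant $c_1$ is taken large, so that $U\ge\max(0,-\log|\nabla\si|)$ and \eqref{jensen} below holds. We have $|\nabla\log r|\lesssim1/r$ and $\beta^{-1/2}r^{-2}\le\beta^{-3/2}+r^{-3}$. Hence \eqref{pencil} gives
\begin{equation}\label{U}
\Dir(U)\lesssim E,\qquad\int_C(U+|\log\beta|)\,\theta\lesssim E/d .
\end{equation}
For $p\in C$, let $t_p$ be a combination of $t_0,t_1$ with unit coefficient vector which vanishes at $p$. Then $|\nabla t_p(p)|=r(p)/\tau(p)\gtrsim r(p)$.

Let $C^{(2)}$ be the normalization of the closure of $\{(p,q)\in C^2\ |\ p\ne q,\ \pi(p)=\pi(q)\}$. We also write $\theta$ for its pullback to $C^{(2)}$. Given $(p,q)$, choose a unit vector $\hat x\in\C^2$ over $\pi(p)$. Let $\hat p,\hat q\in H^0(X,L^k)^*$ be the lifts of $p,q$ on which $(t_0,t_1)$ takes the value $\hat x$, and put $|p-q|=\|\hat p-\hat q\|$. This is the norm of a holomorphic section of $\pi^*\mathcal O(1)\otimes H^0(X,L^k)^*$. As $1\le\|\hat p\|\lesssim1/r(p)$,
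\begin{equation}\label{chord}
\dist_X(p,q)\lesssim|p-q|\lesssim1/r(p)+1/r(q).
\end{equation}

Let $\Gamma\ge1$ be a constant to be fixed in Lemma \ref{good}. Until then, implied constants do not depend on it. Set
$$T=\Gamma E/d^2\ge\Gamma d,\qquad\epsilon=e^{-T},\qquad\ell=\tfrac12\log(|p-q|^2+\epsilon^2),\qquad\eta=\theta+dd^c\ell .$$
The form $\eta$ is the pullback of a Fubini--Study form by $[\hat p-\hat q:\epsilon\hat x]$. It is a positive measure of mass $D(D-1)$, symmetric in $p$ and $q$.

Let $q_1,\dots,q_{D-1}$ be the other points of the fibre of $p$, and put $\ell_j(p)=\ell(p,q_j)$ and $\phi=\sum_j\ell_j$. The function $\phi$ is continuous on $C$ with finite Dirichlet integral. The image of $\eta$ under the first projection is $\eta_1=(D-1)\theta+dd^c\phi$.

\begin{lemma}\label{flow}
We have $\Dir(\phi)\lesssim\Gamma E$, $\ \int_CU\eta_1\lesssim\sqrt\Gamma E$, and
$$\int_C\Big(\sum_j|\nabla\ell_j|\Big)^2\lesssim\Gamma E\log d .$$
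\end{lemma}

\begin{proof}
Let $p$ lie in an unramified fibre. By the implicit function theorem, the curve $\{t_p=0\}$ is, in a bidisc of radius $\asymp r(p)$ around $p$, a graph of slope at most one over its tangent line. In a local trivialization of $L$, the restriction of $\si$ to this graph is bounded by $e^{O(d)}$. Its derivative at $p$ has modulus at least $e^{-O(d)}|\nabla\si|\beta/r$. It vanishes at $p$ and at the $q_j$ which lie in the bidisc. The other $q_j$ are at distance $\gtrsim r(p)$ from $p$. Jensen's formula therefore gives
$$\sum_j\log\dist_X(p,q_j)\ge V+\log\beta+D\log r-O(d).$$
By \eqref{chord}, for $c_1$ large,
\begin{equation}\label{jensen}
-\phi\le U-\log\beta .
\end{equation}
Also $\int_{C^{(2)}}\ell^+\theta\lesssim d^2$, by \eqref{chord} and \eqref{pencil}. With \eqref{U} and \eqref{jensen}, this yields
\begin{equation}\label{L1}
\int_{C^{(2)}}|\ell|\,\theta\lesssim E/d .
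\end{equation}

Let $\omega_p,\omega_q$ be the two pullbacks of $\omega$ to $C^{(2)}$. Since $\tau\gtrsim1/d$, we have $\eta\le\epsilon^{-2}d^{O(1)}(\omega_p+\omega_q)$. For the same reason, $\beta(p)^2\omega_p$ and $\beta(q)^2\omega_q$ both agree with $\theta$ up to a factor $d^{O(1)}$. Distinguishing whether $\beta(p)\ge\beta(q)$ or not, we find
$$\beta(p)^{-1/2}\eta\le\epsilon^{-2}d^{O(1)}\big(\beta(p)^{-1/2}\omega_p+\beta(q)^{-1/2}\omega_q\big).$$
So $\int_C\beta^{-1/2}\eta_1\le e^{2T}d^{O(1)}$. By Jensen's inequality, $-\int_C\log\beta\;\eta_1\le O(d^2T)=O(\Gamma E)$.

Next, \eqref{U} gives
$$\int_CU\eta_1=(D-1)\int_CU\theta-\Dir(U,\phi)\lesssim E+\sqrt{E\,\Dir(\phi)} .$$
Using \eqref{jensen} and \eqref{L1}, we deduce
$$\Dir(\phi)=-\int_C\phi\,\eta_1+(D-1)\int_C\phi\,\theta\lesssim\Gamma E+\sqrt{E\,\Dir(\phi)} .$$
The first two estimates follow.

For the third, let $C^{(3)}$ be the normalization of $C^{(2)}\times_CC^{(2)}$, the product being taken over the first projection. Let $\ell',\ell''$ be the two pullbacks of $\ell$ and $m=\max(\ell',\ell'')$. Each of these three functions $f$ satisfies $dd^cf\ge-\theta$, and $\Dir(\ell',\ell'')=\Dir(\phi)$. Hence, by \eqref{L1},
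$$\Dir(m)-\Dir(\phi)=\Dir(m-\ell',m)+\Dir(m-\ell'',\ell')\le\int_{C^{(3)}}|\ell'-\ell''|\,\theta\lesssim E .$$
At each point of $C$, number the branches so that $\ell_1\le\dots\le\ell_{D-1}$. Two branches have the same gradient almost everywhere on the set where they agree. Therefore
$$\int_C\sum_j(2j-1)|\nabla\ell_j|^2=2\pi\Dir(m)\lesssim\Gamma E .$$
Since $\sum_j(2j-1)^{-1}\lesssim\log d$, the Cauchy--Schwarz inequality concludes.
\end{proof}

\begin{lemma}\label{good}
If $\Gamma$ is a large enough constant, there is a set $\mathcal G\subset C^{(2)}$ with $\eta(\mathcal G)\ge g/2$ and the following property. For $(p,q)\in\mathcal G$, the curve $C$ contains a coordinate disc $\{|z|\le\epsilon^{1/2}\}$ on which $\beta<\epsilon^{1/5}$, with $z(p)=0$ and $|z(q)|<\epsilon^{3/4}$.
\end{lemma}

\begin{proof}
The measure $\eta^0=\theta+dd^c\log|p-q|$ is positive. It has an atom of mass at least one at each point of $C^{(2)}$ where $p=q$. A ramification point of $\pi$ of index $e$ gives $e-1$ such points, so there are $2g-2+2D\ge2g$ of them.

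Take a regular value $\epsilon'\in[\epsilon,2\epsilon]$ of $|p-q|$ and let $Z=\{|p-q|\le\epsilon'\}$. On $\partial Z$ we have $d^c\ell=s\,d^c\log|p-q|$ with a constant $s\in[\frac12,1]$. By Stokes' formula,
$$\eta(Z)=s\,\eta^0(Z)+(1-s)\,\theta(Z)\ge g .$$
By Lemma \ref{flow}, $\eta_1\{U>T/10\}\lesssim d^2/\sqrt\Gamma$. So for large $\Gamma$, the set $\mathcal G$ of $(p,q)\in Z$ with $p\ne q$ and $U(p)\le T/10$ has measure at least $g/2$.

Let $(p,q)\in\mathcal G$. In a local trivialization, $\si$ is bounded by $e^{O(d)}$, and its differential at $p$ has norm at least $e^{-T/10-O(d)}$. For large $\Gamma$, the curve $C$ is thus, in a bidisc around $p$, a graph of slope at most one over the disc $|z|\le\epsilon^{1/8}$ of $T_pC$. By \eqref{chord}, $q$ lies on this graph and $|z(q)|\lesssim\epsilon$.

The function $t_p$ is bounded on this disc and vanishes at $p$ and $q$. The Schwarz lemma gives $|t_p|\lesssim\epsilon^{-1/4}|z|\,|z-z(q)|$. By Cauchy's estimate, $t_p$ and $dt_p/dz$ are $O(\epsilon^{1/4})$ for $|z|\le\epsilon^{1/2}$. Finally, $\alpha=t'\nabla t_p-t_p\nabla t'$ for a section $t'$ of norm at most one. Hence $\beta=O(\epsilon^{1/4})$ there.
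\end{proof}

\subsection{Proof of Proposition \ref{main}}

Fix $\Gamma$ as in Lemma \ref{good}, and apply Lemma \ref{metric} to $\lambda=\theta/D$. Let $\delta$ be the distance of $\varrho$, and set
$$\psi(p,q)=\max(R-\delta(p,q),0).$$
We compare the integrals of $\psi$ against $\eta$ and $\theta$ on $C^{(2)}$.

\emph{The integral against $\eta$.} Let $G=\{\beta\ge\epsilon^{1/5}\}\subset C$. Its complement has $\theta$-measure at most $\epsilon^{2/5}d^{O(1)}$, which is exponentially small. The function $\zeta=\min(R,\delta(\cdot,G))$ vanishes on $G$ and satisfies $\Dir(\zeta)\lesssim A$. Hence
$$\int_C\zeta\,\eta_1=(D-1)\int_C\zeta\,\theta-\Dir(\zeta,\phi)\lesssim\sqrt{AE}.$$
Let $(p,q)\in\mathcal G$. By the length--area inequality, one of the circles $|z|=s$, with $\epsilon^{3/4}\le s\le\epsilon^{1/2}$, has $\varrho$-length $\lesssim\sqrt{A/T}\le\sqrt{A/d}$. Every path from $p$ or $q$ to $G$ meets this circle. So $\psi(p,q)\ge R-\zeta(p)-\zeta(q)-O(\sqrt{A/d})$.

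Now $\sqrt{A/d}=o(R)$ as $d\to\infty$, uniformly for $7\le A\le d\log d$. Integrating over $\mathcal G$ and using the symmetry of $\eta$, we get
\begin{equation}\label{source}
\int_{C^{(2)}}\psi\,\eta\ge\frac{gR}{4}-O(\sqrt{AE}).
\end{equation}

\emph{The integral against $\theta$.} For $x,x'\in\C P^1$, let $\Psi(x,x')$ be the mean of $\psi$ on $\pi^{-1}(x)\times\pi^{-1}(x')$, counted with multiplicities. By Lemma \ref{metric}, the mean of $\Psi$ on $(\C P^1)^2$ is $O(RA^{-1/2})$.

Let $\bar\varrho(x')$ be the mean over $\pi^{-1}(x')$ of the length density of $\varrho$ with respect to the Fubini--Study metric. Then $|\nabla_{x'}\Psi|\le\bar\varrho$ and $\int\bar\varrho^2\lesssim A/D$. Integrate along the shortest geodesic from $x$ to $x'$, and average over $x$ and $x'$. By rotation invariance, the mean of $|\Psi(x,x)-\Psi(x,x')|$ is $\lesssim\int\bar\varrho\lesssim\sqrt{A/d}$. So for large $A_0$ and $d$,
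\begin{equation}\label{sink}
\int_{C^{(2)}}\psi\,\theta\le D^2\int\Psi(x,x)\,\omega_{FS}\le O(d^2)\big(RA^{-1/2}+\sqrt{A/d}\big)\le\frac{gR}8 .
\end{equation}

\emph{The difference.} In a conformal coordinate on $C^{(2)}$, we have $|\nabla\psi|\le\varrho(p)+\varrho(q)$. By symmetry, the Cauchy--Schwarz inequality and Lemma \ref{flow},
$$\int_{C^{(2)}}\psi\,(\eta-\theta)=-\Dir(\psi,\ell)\le\frac1\pi\int_C\varrho\sum_j|\nabla\ell_j|\lesssim\sqrt{AE\log d}.$$
With \eqref{source} and \eqref{sink}, this gives $d^2\log A\lesssim\sqrt{AE\log d}$. \qed

\section{Stable nearly maximal curves}

\subsection{Construction in the plane}

The notation of this subsection is independent of the previous sections, and its constants are absolute. We write $T_m$ for the Chebyshev polynomial of degree $m$.

\begin{prop}\label{tower}
Let $K\ge2$, $W\ge1$ and $b\ge1$ be integers. Let $D_0=1$, let $D_{j+1}\in\{KD_j,KD_j+1\}$ for $0\le j<b$, and put $D=D_b$. There are a real polynomial $H(x,y)$ of degree at most $D$, with coefficients of modulus at most one, and at least $\frac12D^2-6WbD$ disjoint open subsets of $[-5,5]^2$, with the following property. Every continuous function within $\exp(-O(K^2D(1+b/W)))$ of $H$ on $[-5,5]^2$ vanishes in each of these sets, and nowhere on their boundaries.
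\end{prop}

\begin{proof}
Call a \emph{cell} of a continuous function $f$ any bounded connected open set $Z$ such that $f(Z)\supset(-1,1)$ and $|f|\ge1$ on $\partial Z$. A cell remains one when $f$ is multiplied by a continuous function $\ge1$. Every continuous function within $1/2$ of $f$ vanishes in $Z$ and not on $\partial Z$.

For $x\in[-1,1]$, put $s=8b\,T_W(x)$. For $0\le n<2b$, let $I_n=\{|s-4n|\le1\}$. It is a union of $W$ intervals, each mapped bijectively by $s$ onto $[4n-1,4n+1]$. Let $I=\bigcup I_n$, $\beta_j=2+|s-8j|\le18b$, and $y_j=5-2^{2-j}$.

We construct polynomials $H_j$ of degree at most $D_j$, and numbers $\epsilon_j\in(0,1]$, such that $f_j=H_j/(\epsilon_j\beta_j^{D_j/W})$ has two properties.
\begin{itemize}
\item[(a)] For $x\in I_n$ with $n\ge2j$, there are $D_j$ disjoint open subintervals of $[-1,y_j]$ on each of which $f_j(x,\cdot)$ takes all values in $(-1,1)$.
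\item[(b)] The function $f_j$ has $n_j$ disjoint cells in $\bigcup_{n<2j}I_n\times[-1,y_j]$, where $n_j$ is estimated below.
\end{itemize}
We start with $H_0=y$, $\epsilon_0=(18b)^{-1/W}$ and $n_0=0$.

By the degree bound, the solutions of $f_j(x,y)=z\in(-1,1)$ given by (a) are simple and there are no others. So over each component $I'$ of $I_n$, $n\ge2j$, the set $\{|f_j|<1\}$ consists of $D_j$ \emph{strips}. Each strip is mapped homeomorphically onto $I'\times(-1,1)$ by $(x,f_j)$.

\emph{The auxiliary polynomial.} Fix $j<b$. For $0\le i\le K$, let $m_i^*=(K-i)D_j/W$ and $m_i=2\lfloor m_i^*/2\rfloor$. Let $n(i)\in\{2j,2j+1\}$ have the parity of $i$. Set
$$A_0=(4+(s-8j)^2)^{m_0/2},\qquad A_i=T_{m_i}(s-4n(i))\quad(0<i<K),\qquad A_K=1,$$
and $a_i=A_i\beta_j^{-m_i^*}$. For even $m$ and $|v|\ge1$ we have $|v|^m\le T_m(v)\le|2v|^m$. Also
$$(m_i^*-m_i)\log\beta_j\le\min(2,m_i^*)\log(18b)\lesssim\sqrt{m_i^*b}.$$
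Hence there is $M\ge1$, with
\begin{equation}\label{M}
\log M\lesssim KD_j/W+\sqrt{KD_jb/W},
\end{equation}
such that the following hold on $I$. First, $|a_i|\le M$. Second, $a_i\ge1/M$, except on $I_{n(i)}$ when $0<i<K$. Third, $|a_i|\ge1/M$ at the points of $I_{n(i)}$ where $A_i=\pm1$. Since $\beta_{j+1}\le5\beta_j$, we may also require $\beta_{j+1}^{D_{j+1}/W}\le M\beta_j^{KD_j/W}$.

Put $\tau=1/(10M^2)$, $z_v=\tau^{2(K-v)+1}$ for $v\in[0,K]$, and
$$P(x,z)=\tau^{-2K^2}\sum_{l=0}^K\tau^{(K-l)(K-l+1)}a_l(x)\,z^l .$$
Then
$$P(x,\pm z_v)=\tau^{K-K^2-v^2}\sum_l\tau^{(l-v)^2}a_l(x)(\pm1)^l .$$
This has two consequences for $x\in I$.
\begin{itemize}
\item[(i)] If $|a_i(x)|\ge1/M$, then $P(x,\pm z_i)$ has modulus $>1$ and the sign of $a_i(x)(\pm1)^i$.
\item[(ii)] If $0<i<K$, $a_i(x)=0$ and $|v-i|\le1$, then $P(x,\pm z_v)$ has modulus $>1$ and the sign of $(\pm1)^{i+1}$.
\end{itemize}
Indeed, in (i) the weights $\tau^{(l-v)^2}$ of the other terms add up to at most $3\tau$, and $3\tau M<1/(2M)$. In (ii), the terms $l=i\pm1$ have the same sign and $a_{i\pm1}\ge1/M$. The larger of their weights is at least $\tau$. The weights with $|l-i|\ge2$ add up to at most $3\tau$ times that weight.

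\emph{The induction step.} Let $f=P(x,f_j)$. Outside $I_{2j}\cup I_{2j+1}$, (i) shows that $P(x,-z_i)$ has modulus $>1$ and sign $(-1)^i$ for all $i$. So for $n\ge2j+2$, each interval in (a) contains $K$ disjoint such intervals for $f$.

Likewise, each cell $Z$ from (b) contains $K$ disjoint cells of $f$. For $0\le i<K$, take a path in $Z$ crossing $\{-z_{i+1}<f_j<-z_i\}$. The component of $Z\cap\{-z_{i+1}<f_j<-z_i\}$ which contains the crossing is a cell.

New cells appear over $I_{n(i)}$ for $0<i<K$. Take a strip over a component of $I_{n(i)}$, and two consecutive zeros $x'<x''$ of $A_i$ in this component. Choose the sign $\pm$ opposite to that of $A_i$ between them. By (i) and (ii), the rectangle
$$\{x'<x<x'',\ z_{i-1}<\pm f_j<z_{i+1}\}$$
of the strip is a cell of $f$. These rectangles are pairwise disjoint and miss the cells found above. For each $i$ there are at least $D_jW(m_i-1)\ge D_j((K-i)D_j-3W)$ of them. So we can take
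\begin{equation}\label{count}
n_{j+1}\ge Kn_j+\tfrac12K(K-1)D_j^2-3KWD_j .
\end{equation}

The function
$$H'=\tau^{2K^2}\big(\epsilon_j\beta_j^{D_j/W}\big)^Kf=\sum_l\tau^{(K-l)(K-l+1)}\epsilon_j^{K-l}A_lH_j^l$$
is a polynomial of degree at most $KD_j$. Put $H_{j+1}=H'$ if $D_{j+1}=KD_j$, and $H_{j+1}=(y_j+2^{-j}-y)H'$ otherwise. Put $\epsilon_{j+1}=2^{-j}\tau^{2K^2}\epsilon_j^K/M$.

For $y\le y_j$, the function $f_{j+1}$ is $f$ times a function $\ge1$, so the cells and intervals of $f$ persist. In the second case we need one more interval in (a). For $x\in I_n$, $n\ge2j+2$, the degree bound shows that $|f|\ge1$ for $y\ge y_j$. Hence $(y_j,y_{j+1})$ is such an interval. This completes the induction.

\emph{The estimates.} By \eqref{count}, $\delta_j=\frac12D_j^2-n_j$ satisfies $\delta_{j+1}\le K\delta_j+5WKD_j$. Hence $\delta_b\le6WbD$. Since $K^j\le D_j\le2K^j$, \eqref{M} gives
\begin{align*}
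K^{-b}\log\frac1{\epsilon_b}&\lesssim\log\frac1{\epsilon_0}+\sum_{j<b}K^{-j-1}\Big(j+K^2\Big(1+\frac{K^{j+1}}W+\sqrt{\frac{K^{j+1}b}W}\Big)\Big)\\
&\lesssim K^2(1+b/W).
\end{align*}
On the complex unit bidisc, $|A_l|\le Q^{(K-l)D_j}$ with $Q=3(50b)^{1/W}$. So $S_j=\max(Q^{D_j},\sup|H_j|)$, the supremum being taken on this bidisc, satisfies $S_{j+1}\le14QS_j^K$. Thus $\log S_b\lesssim D(1+b/W)$. The polynomial $H=H_b/S_b$ and the cells of $f_b$ have the required properties.
\end{proof}

\subsection{Transfer to the surface}

The Jacobian argument in the next proof is that of Scheiderer \cite{Sc}.

\begin{lemma}\label{real}
If $\R X\ne\emptyset$, there are $m\ge1$ and $t_1,t_2\in\R H^0(X,L^m)$ whose curves meet transversally in $m^2L\cdot L$ real points.
\end{lemma}

\begin{proof}
For large $m_1$, choose a smooth real curve $Q\in|L^{m_1}|$ of genus $p\ge1$ containing a real arc $I$, and a point $x_0\in I$. Let $J^0$ be the identity component of its real Jacobian. It is a compact torus, of finite index in the real Jacobian. The Abel--Jacobi map $I^p\to J^0$ based at $x_0$ is a local diffeomorphism on a nonempty open set $O$. So the sum map $O^n\to J^0$ is onto for all large $n$.

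Choose $m_2$ large and divisible, so that $L^{m_2}_{|Q}$ has degree $np$ and $L^{m_2}_{|Q}(-np\,x_0)\in J^0$. In the fibre of $O^n\to J^0$ over this class, any two of the $n$ factors can be moved freely, with a third one compensating. So this fibre contains a tuple of distinct real points. They form the divisor of a real section of $L^{m_2}_{|Q}$, which extends to a real section $t$ on $X$ by Serre's vanishing theorem.

Put $m=m_1m_2$. Let $t_1$ be a product of $m_2$ generic small real perturbations of an equation of $Q$. Let $t_2$ be a product of $m_1$ generic small real perturbations of $t$.
\end{proof}

\section{Proof of the theorems}

\subsection{Proof of Theorem \ref{upper}}

Let $\si\in\M_d^a$. Then $b_0(\R C_\si)\ge\gamma d^2/2$ for large $d$, so $\E(\si)\ge c_{\gamma/2}d^3$ by Proposition \ref{cubic}. If $a\le\log d$, we also apply Proposition \ref{main} with $A=\max(ad,A_0)$. If $a>\log d$, the quantity $\log^2(ad)/(a\log d)$ is bounded. In both cases
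$$\E(\si)\ge c\,d^3\Big(1+\frac{\log^2(ad)}{a\log d}\Big),$$
with $c>0$ depending only on $(X,L,h)$ and $\gamma$. Proposition \ref{tail} concludes. \qed

\subsection{Proof of Theorem \ref{lower}}

Take $m,t_1,t_2$ from Lemma \ref{real}. Choose real sections $t_0$ of $L^m$, and $s_e$ of $L^e$ for $m\le e<2m$, which do not vanish at the common zeros of $t_1$ and $t_2$. This is possible since $m$ can be taken large. Multiply $t_0$ by a small constant. Then $(t_1/t_0,t_2/t_0)$ maps $m^2L\cdot L$ disjoint compact regions of $\R X$ diffeomorphically onto $[-5,5]^2$, and neither $t_0$ nor the $s_e$ vanish on them.

Write $d=mD+e$ with $m\le e<2m$. Suppose that $D$ is as in Proposition \ref{tower}, and put
$$\si_0=s_e\,t_0^D\,H(t_1/t_0,t_2/t_0)\in\R H^0(X,L^d).$$
Then $\|\si_0\|\le e^{O(d)}$. Moreover, every section $\si$ of $L^d$ satisfies $|\si/(s_et_0^D)|\le e^{O(d)}\|\si\|$ on the regions above. So there is a ball around $\si_0$, of radius $\exp(-O(K^2d(1+b/W)))$, in which every $\si\notin\R\Delta_d$ satisfies
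$$b_0(\R C_\si)\ge m^2(L\cdot L)\big(\tfrac12D^2-6WbD\big)\ge g+1-c_2Wbd$$
for a constant $c_2$.

The set $\M_d^{c_2Wb}$ is a cone, so we may rescale this ball by $e^{-O(d)}$ into the unit ball. As $N\asymp d^2$ and $\mu(\R\Delta_d)=0$, we obtain
$$\mu(\M_d^{c_2Wb})\ge\exp\big(-O(K^2d^3(1+b/W))\big).$$
For the first part of the theorem, take $K=2$, $b=\lfloor\log_2D\rfloor$ and $W=\lfloor a/(c_2b)\rfloor$. Every $D\ge2$ is then admissible, by its binary expansion. For the second part, take $W=1$ and $D=K^b$ with $K$ arbitrarily large. \qed

\section{Final remarks}\label{final}

\subsection{The remaining logarithm}

For $c'\log d\le a\le\log^2d$, our upper and lower bounds on $-\log\mu(\M_d^a)$ differ by a factor of at most $O(\log d)$. We expect the order in Theorem \ref{lower} to be the true one, so that the change of regime would occur at $a\asymp\log^2d$. We have not proved this. The factor $\log d$ in the denominator of Proposition \ref{main} comes only from the Cauchy--Schwarz inequality at the end of Lemma \ref{flow}. Without it, the two theorems would match in this range.

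\subsection{Smaller deficiencies}

For bounded $a$ the gap is wider: it lies between $d^3\log d$ and, for large $a$ and along a sequence of degrees, $d^{3+O(1/a)}$. Is $-d^{-3}\log\mu(\M_d^a)$ bounded by a power of $\log d$ in the plane? For plane curves missing $d^s$ components, with $0<s<1$, is the exponent $4-s$ of Theorem \ref{upper} optimal?

\end{document}
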